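\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill$\square$\par\vspace{0.15in}}

\begin{document}
\title{Periodicity of symmetric powers and the Noether number of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite group with Sylow $p$-subgroups of order $p^a$, and let $K$ be a field of characteristic $p$. We use the periodicity of symmetric powers to show that the invariant ring of a $KG$-module with $m$ generators is generated in degrees at most $ma(1-1/p)|G|+(a+1)|G|$. The coefficient of $m$ is best possible for every $G$. When $G$ is a cyclic $p$-group we find the exact Noether number of every free module, and show that it is the largest Noether number among modules with the same number of summands. For odd $p$ the same formula holds for every $p$-group once the rank is large.
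\end{abstract}

\section{Introduction}

Let $G$ be a finite group and $K$ a field of prime characteristic $p$, and write $p^a$ for the order of a Sylow $p$-subgroup of $G$. The symmetric powers $S^n(V)$ of a finite-dimensional $KG$-module $V$ may be studied one at a time, as elements of the Green ring, or together, as the graded algebra $S(V)$. From the first point of view the main phenomenon is periodicity. Symonds \cite{Sy1} proved that the symmetric powers of an indecomposable module for a cyclic $p$-group are periodic modulo induced modules. Building on this, Bryant and Johnson \cite{BJ} showed that the Adams operations attached to symmetric powers are periodic exactly when the Sylow $p$-subgroups are cyclic.

Much of this additive theory was developed for the sake of the invariant ring $S(V)^G$ (see \cite{AF,HK}). A decomposition of $S^n(V)$ tells us how many invariants there are in degree $n$. It does not tell us whether they are polynomials in invariants of lower degree, and that is the question treated here. The \emph{Noether number} $\beta(V)$ is the least $k$ such that the algebra $S(V)^G$ is generated in degrees at most $k$. We also consider $\tau(V)$, the largest degree in which the algebra of coinvariants $S(V)/S(V)^G_+S(V)$ is non-zero.

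If $a=0$ then $\beta(V)\leq|G|$, by the work of Noether, Fleischmann \cite{Fl2} and Fogarty \cite{Fo}. If $a>0$ then neither $\beta(V)$ nor $\tau(V)$ is bounded in terms of $G$ alone \cite{Ri,KS}. The best general bound known to us is that of Symonds \cite{Sy2}: $\beta(V)\leq(|G|-1)\dim V$ when $|G|\geq2$ and $\dim V\geq2$. For the regular module it is quadratic in $|G|$, as is G\"obel's bound \cite{Go} for permutation modules. Exact values are scarce. Fleischmann, Sezer, Shank and Woodcock \cite{FSSW} found them for groups of prime order, and there are partial results for the cyclic group of order $p^2$ in \cite{NS,SW}. For the regular module of the cyclic group of order $p^a$, Sezer and Shank \cite{SS} bounded both $\beta$ and $\tau$ by $(a^2+3a)p^a/2$.

Our first main result concerns all finite groups. For a subgroup $P$, let $V_P$ be the largest quotient of $V$ on which $P$ acts trivially. Put
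\begin{equation}\label{sigma}
\sigma(V)=\max\ \sum_{j=1}^{a}(p^j-p^{j-1})\dim V_{P_j},
\end{equation}
where the maximum is over all chains of subgroups $P_1<\dots<P_a$ with $|P_j|=p^j$. In Section 4 we prove that
\begin{equation}\label{mainbound}
\beta(V)\leq\sigma(V)+(a+1)|G|.
\end{equation}
For $a=0$ this is Noether's bound. In general $\sigma(V)\leq(p^a-1)\dim V$, and $\sigma(V)\leq ma(1-1/p)|G|$ if $V$ has $m$ generators. Thus the Noether number of a cyclic module is at most $(2a+1)|G|$. In Section 5 we show that, for free modules, $\beta(V)$ differs from $\sigma(V)$ by at most $(a+1)|G|$. So the linear term in \eqref{mainbound} is the correct one for every $G$.

The remaining results are exact. For $q=p^a$ define
\begin{equation}\label{T}
T(q,m)=ma\Bigl(q-\frac qp\Bigr)+(p-2)\,\frac{q-1}{p-1}.
\end{equation}
In Section 6 we prove that the free module of rank $m$ for the cyclic group of order $q>1$ has Noether number $T(q,m)$, except that for $p=2$ and $m=1$ a correction is needed, which we determine. No module with $m$ indecomposable summands has a larger Noether number. For $q=p$ this recovers the value $m(p-1)+p-2$ of \cite{FSSW}. In Section 7 we show that, for odd $p$ and large $m$, the Noether number of the free module of rank $m$ is $T(q,m)$ for \emph{every} group of order $q$.

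The link with the Green ring is Section 3, where the periodicity theorem used in \cite{BJ} is stated for an arbitrary $p$-group. That result and its method of proof are essentially due to Symonds \cite{Sy1,Sy2,Sy3}. We also use Benson's product identity from the proof of Noether's bound (see \cite{DK}), a variant of which appears in \cite{FSSW}, and the passage to invariants modulo relative transfers, as in Fleischmann \cite{Fl1}. The new point is a recursion along chains of $p$-subgroups. It extracts one $p$th root at each step, and it can be matched by a lower bound.

We do not determine $\beta(V)$ for individual non-free modules. Also, \eqref{mainbound} is weaker than Symonds's bound when $\dim V$ is small.

\section{Preliminaries}

All $KG$-modules are right modules, and they are finite-dimensional unless they are graded. The numbers $\beta(V)$, $\tau(V)$ and $\dim V_P$ are unchanged by extension of the field, so we assume from now on that $K$ is algebraically closed. We write $S=S(V)$, so that $V$ is the space of linear forms, and $f^g$ denotes the image of $f\in S$ under $g\in G$. The \emph{Hilbert ideal} is $\fh=S^G_+S$. For a graded space $X$ we write $X_k$ for the component of degree $k$. If $X$ is finite-dimensional then $\tp X$ is the largest $k$ with $X_k\neq0$ (and $\tp0=-\infty$). Thus $\tau(V)=\tp(S/\fh)$.

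For $H\leq G$ let $J_H$ be the ideal of $S$ generated by the elements $v^h-v$ with $v\in V$ and $h\in H$. It is enough here to let $h$ run through generators of $H$. We have $S/J_H=S(V_H)$, and we write $\pi_H$ for the natural map $S\to S(V_H)$. The norm of $f\in S$ is $N_H(f)=\prod_{h\in H}f^h$. For $L\leq H$ the transfer $\Tr_L^H:S^L\to S^H$ is the sum over a right transversal; it is $S^H$-linear. If $\fa$ is an ideal and $k$ is a power of $p$, then $\fa^{[k]}$ is the ideal generated by the $k$th powers of the elements of $\fa$.

\begin{lemma}\label{top}
Let $\fa$ be a proper homogeneous ideal of finite codimension in $S$.

\noindent{\rm(i)} If $k$ is a power of $p$ then $\tp(S/\fa^{[k]})=k\tp(S/\fa)+(k-1)\dim V$.

\noindent{\rm(ii)} Let $J_1,\dots,J_r$ be ideals generated by linear forms. Let $X$ be a finitely generated graded $S$-module, generated in degrees at most $e$ and annihilated by $\fa$ and by $J_1\cdots J_r$. Then $X$ has a filtration whose $i$th factor is generated in degrees at most $e+i-1$ and is annihilated by $\fa+J_i$. In particular,
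$$\tp X\leq\max_i\bigl(e+i-1+\tp(S/(\fa+J_i))\bigr).$$
\end{lemma}

\begin{pf}
The ring $S$ is free over its subring of $k$th powers, with basis the monomials whose exponents are all less than $k$. This gives (i). For (ii), use the submodules $J_1\cdots J_iX$.
\end{pf}

Let $\ft(G)$ be the ideal of $S$ generated by $\Tr_1^G(S_+)$. Clearly $\ft(G)\subseteq\fh$.

\begin{lemma}\label{products}
{\rm(i)} If $p\nmid|G|$ then $\ft(G)$ contains $S_k$ for all $k\geq|G|$.

\noindent{\rm(ii)} If $G$ is a non-trivial $p$-group then $\ft(G)$ contains $\prod_{g\neq1}J_{\langle g\rangle}$.

\noindent{\rm(iii)} If $p\mid|G|$ then $\ft(G)$ contains a product of fewer than $|G|$ ideals of the form $J_Z$ with $|Z|=p$, repetitions being allowed.
\end{lemma}

\begin{pf}
Let $g_1=1,g_2,\dots,g_r$ be a right transversal for a subgroup $H$, and let $f_1,\dots,f_r\in S^H_+$. For each $j$ we have $\prod_i(f_i^{g_i}-f_i^{g_j})=0$. Expanding and summing over $j$ gives Benson's identity
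\begin{equation}\label{benson}
r\prod_{i}f_i^{g_i}=-\sum_{\emptyset\neq X\subseteq\{1,\dots,r\}}(-1)^{|X|}\Tr_H^G\Bigl(\prod_{i\in X}f_i\Bigr)\prod_{i\notin X}f_i^{g_i}.
\end{equation}
Part (i) follows on taking $H=1$ and $f_i\in V$.

For (ii) we again take $H=1$ and $f_i\in V$, but omit the first factor. Then
$$\sum_{j=1}^r\ \prod_{i=2}^r(f_i^{g_i}-f_i^{g_j})=\prod_{i=2}^r(f_i^{g_i}-f_i).$$
Expand the left side as before. The term for $X=\emptyset$ is a multiple of $|G|$, hence zero, and the other terms lie in $\ft(G)$. The products on the right generate $\prod_{g\neq1}J_{\langle g\rangle}$.

For (iii) let $H$ be a Sylow $p$-subgroup and take $f_i\in\Tr_1^H(S_+)$. A non-empty product of the $f_i$ also lies in $\Tr_1^H(S_+)$, and $p\nmid r$. So \eqref{benson} shows that $\ft(G)$ contains $\prod_i\ft(H^{g_i})$. By (ii), it therefore contains a product of $r(|H|-1)$ ideals $J_{\langle g\rangle}$, where each $g$ is a non-trivial $p$-element. Each of these ideals contains some $J_Z$ with $|Z|=p$.
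\end{pf}

For a $p$-subgroup $P$ put $I_P=\sum_{Q<P}\Tr_Q^P(S^Q)$. This is an ideal of $S^P$, and $\pi_P(I_P)=0$. The next lemma is well known.

\begin{lemma}\label{norm}
The norm $N_P$ induces a ring homomorphism $\nu_P:S(V_P)\to S^P/I_P$. It multiplies degrees by $|P|$ and satisfies $\pi_P\nu_P(f)=f^{|P|}$. If $V$ is free as a $KP$-module then $\nu_P$ is surjective.
\end{lemma}

\begin{pf}
The mixed terms in the expansion of $N_P(f+f')$ correspond to the non-empty proper subsets of $P$. No such subset is fixed under translation by $P$, so these terms add up to an element of $I_P$. Hence $N_P$ is a ring homomorphism modulo $I_P$. It kills $J_P$ because $N_P(v^h)=N_P(v)$. The formula for $\pi_P\nu_P$ is clear.

If $V$ is free, choose a basis permuted freely by $P$. Then $S^P$ is spanned by orbit sums of monomials. An orbit sum with more than one term lies in $I_P$, and a monomial fixed by $P$ is the norm of a monomial. Since $K$ is perfect, $\nu_P$ is surjective.
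\end{pf}

\section{Periodicity of the symmetric powers for a $p$-group}

In this section $P$ is a $p$-group and $V$ is a $KP$-module. Let $W$ be the kernel of $V\to V_P$, put $s=\dim V_P$, and choose $z_1,\dots,z_s\in V$ mapping to a basis of $V_P$. Since $z_i^h\in z_i+W$ for all $h\in P$, the norm $y_i=N_P(z_i)$ is a monic polynomial of degree $|P|$ in $z_i$ with coefficients in $S(W)$. Let $B$ be the space of polynomials in $S(W)[z_1,\dots,z_s]$ that have degree less than $|P|$ in each $z_i$. Then $B$ is a graded $KP$-submodule, and division with remainder gives
\begin{equation}\label{split}
S\cong K[y_1,\dots,y_s]\otimes B.
\end{equation}
We identify $B$ with the $S$-module $S/(y_1,\dots,y_s)$, and we put $D=s(|P|-1)$.

\begin{proposition}\label{periodic}
{\rm(i)} For $k>D$, every indecomposable summand of $B_k$ is projective relative to a proper subgroup of $P$.

\noindent{\rm(ii)} As a module over $\nu_P(S(V_P))$, the ring $S^P/I_P$ is generated by homogeneous elements of degree at most $D$.
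\end{proposition}

Part (i) says that, in the Green ring modulo relatively projective modules,
$$\sum_{n\geq0}S^n(V)t^n\equiv(1+B_1t+\dots+B_Dt^D)(1-t^{|P|})^{-s}.$$
When $P$ is cyclic and $V$ is indecomposable this is the form in which Symonds's theorem is used in \cite[Section 5]{BJ}. We give a proof because we need the precise value of $D$.

\vspace{0.15in}
\begin{pf}
For a finitely generated graded $S^P$-module $X$, let $H^i(X)$ denote local cohomology with respect to $S^P_+$. Let $\alpha(X)$ be the largest degree in which some $H^i(X)$ is non-zero. If $X$ is a module over $S^Q$, where $Q\leq P$, then the same groups are obtained from $S^Q_+$. If $y$ is a homogeneous non-zero-divisor on $X$ of positive degree, the long exact sequence gives $\alpha(X/yX)=\alpha(X)+\deg y$. By \eqref{split} it follows that
\begin{equation}\label{shift}
\alpha(\Hom_{KQ}(M,B))=\alpha(\Hom_{KQ}(M,S))+s|P|
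\end{equation}
for every $Q\leq P$ and every $KQ$-module $M$.

We prove the proposition, together with the inequality
\begin{equation}\label{ainv}
\alpha(\Hom_{KP}(M,S))\leq-\dim V_P\qquad\text{for all $KP$-modules $M$},
\end{equation}
by induction on $|P|$. If $P=1$ then $B=K$ and $\alpha(S)=-\dim V$, so everything holds. Let $P\neq1$. For $Q<P$ we have $\dim V_Q\geq s$. Hence, by induction and \eqref{shift},
\begin{equation}\label{proper}
\alpha(\Hom_{KQ}(M,B))\leq D\qquad\text{for all $Q<P$ and all $M$}.
\end{equation}

Let $Y$ be the direct sum of the permutation modules on the cosets of the proper subgroups of $P$. The sum of all the cosets spans a trivial submodule of $Y$. So each $KP$-module $M$ lies in an exact sequence $0\to M\to M\otimes Y\to M'\to0$. Applying $\Hom_{KP}(-,B)$ we obtain an exact sequence
$$0\to\Hom_{KP}(M',B)\to\bigoplus_{Q<P}\Hom_{KQ}(M,B)\xrightarrow{\ \Tr\ }\Hom_{KP}(M,B)\to E(M)\to0,$$
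which defines $E(M)$. Write $L(M)$ for the image of the transfer map.

The module $E(M)$ is annihilated by $I_P$ and by $y_1,\dots,y_s$. We claim that these have no common zero $v\neq0$ in $V^*$. Suppose that $v$ has stabilizer $Q<P$, and choose $f\in S$ equal to $1$ at $v$ and to $0$ on the rest of the orbit of $v$. Then $\Tr_Q^P(N_Q(f))$ takes the value $1$ at $v$. If instead $v$ is fixed by $P$, then $v$ vanishes on $W$ and $y_i(v)=z_i(v)^{|P|}$, so some $y_i(v)$ is non-zero. This proves the claim. Hence $E(M)$ is finite-dimensional, and $H^i(E(M))=0$ for $i\geq1$.

Fix $k>D$. By \eqref{proper},
\begin{equation}\label{dimshift}
H^i(L(M))_k\cong H^{i+1}(\Hom_{KP}(M',B))_k\qquad\text{for all $i\geq0$}.
\end{equation}
For $i\geq1$ the map $H^i(L(M))\to H^i(\Hom_{KP}(M,B))$ is surjective. Since local cohomology vanishes for $i>\dim V$, downward induction on $i$ shows that $H^i(\Hom_{KP}(M,B))_k=0$ for all $i\geq1$ and all $M$. Now \eqref{dimshift} gives $H^i(L(M))_k=0$ for all $i\geq0$, and so
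$$E(M)_k\cong H^0(\Hom_{KP}(M,B))_k\subseteq H^0(\Hom_K(M,B))_k.$$
The last space is zero, by \eqref{proper} with $Q=1$. Thus $\alpha(\Hom_{KP}(M,B))\leq D$, which gives \eqref{ainv} by \eqref{shift}. Moreover $E(M)_k=0$ for all $k>D$.

Taking $M=B_k$, we see that the identity map of $B_k$ is a sum of transfers from proper subgroups. So (i) follows from Rosenberg's lemma and Higman's criterion. Finally, \eqref{split} gives $S^P/I_P\cong K[y_1,\dots,y_s]\otimes E(K)$, and this yields (ii).
\end{pf}

\section{The Noether number for a finite group}

Let $G$ be any finite group and $V$ a $KG$-module. Fix an epimorphism $F\to V$, where $F$ is a free $KG$-module. Let $R$ be the image of $S(F)^G$ in $S$, a graded subalgebra of $S^G$. We work with $R$ because its elements have suitable $p$-power roots.

Let $P$ be a $p$-subgroup of $G$ and write $d(P)=\dim V_P$. By Lemma \ref{norm} applied to $F$, for each $r\in R$ there exists $\rho_P(r)\in S(V_P)$ such that
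\begin{equation}\label{root}
\nu_P(\rho_P(r))=r+I_P,\qquad\text{and hence}\qquad\rho_P(r)^{|P|}=\pi_P(r).
\end{equation}
The second equation shows that $\rho_P(r)$ is unique, and that it is homogeneous when $r$ is. Let $\fa_P$ be the ideal of $S(V_P)$ generated by $\rho_P(R_+)$, and put
$$\theta(P)=\tp(S(V_P)/\fa_P).$$
The ideal $\fa_1=R_+S$ lies in $\fh$, and it is the image of the Hilbert ideal of $S(F)$. Therefore
\begin{equation}\label{sandwich}
\tau(V)\leq\theta(1)\leq\tau(F).
\end{equation}

\begin{lemma}\label{theta}
{\rm(i)} Let $P\leq Q$ be $p$-subgroups and $k=|Q:P|$. The image of $\fa_P$ in $S(V_Q)$ is $\fa_Q^{[k]}$. In particular $\theta(Q)$ is finite, the quotient of $S(V_Q)$ by this image has top degree $k\theta(Q)+(k-1)d(Q)$, and this number is at most $\theta(P)$.

\noindent{\rm(ii)} Let $H=N_G(P)/P$, acting on $V_P$. Then $\fa_P$ contains the ideal $\ft(H)$ of $S(V_P)$.

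\noindent{\rm(iii)} If $V=F$ and $P$ is normal in $G$, then $\fa_P$ is the Hilbert ideal for the action of $G/P$ on $F_P$.
\end{lemma}

\begin{pf}
(i) By \eqref{root}, the image of $\rho_P(r)$ in $S(V_Q)$ has the same $|P|$th power as $\rho_Q(r)^k$, so the two are equal. The case $P=1$ and \eqref{sandwich} show that $\theta(Q)$ is finite. The rest follows from Lemma \ref{top}\,(i).

(ii) Let $f\in S_+$ and $r=\Tr_P^G(N_P(f))$. Then $r\in R_+$, as we see by lifting $f$ to $S(F)$. By Mackey's formula, $r$ is congruent modulo $I_P$ to the sum of the elements $N_P(f)^g=N_P(f^g)$, where $g$ runs through a transversal for $P$ in $N_G(P)$. Hence $\rho_P(r)=\Tr_1^H(\pi_P(f))$.

(iii) Each $\rho_P(r)$ is invariant, by \eqref{root}. Conversely, the monomials of $S(F_P)$ correspond under $\nu_P$ to the $P$-fixed monomials of $S(F)$, compatibly with the action of $G/P$. So every orbit sum in $S(F_P)$ has the form $\rho_P(r)$.
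\end{pf}

If $P$ is a Sylow $p$-subgroup, then Lemma \ref{theta}\,(ii) and Lemma \ref{products}\,(i) give
\begin{equation}\label{sylow}
\theta(P)+1\leq|N_G(P):P|\leq|G:P|.
\end{equation}

\begin{theorem}\label{compare}
We have $\beta(V)\leq\max\{\theta(1),|G|\}\leq\max\{\tau(F),|G|\}$.
\end{theorem}

\begin{pf}
We first show, by induction on the order of the $p$-subgroup $P$, that
\begin{equation}\label{modgen}
(S^P)_k\subseteq R_+S^P\qquad\text{for all $k>\theta(1)$}.
\end{equation}
Let $k>\theta(1)$. For $Q<P$, the inductive hypothesis gives
$$\Tr_Q^P((S^Q)_k)\subseteq R_+\Tr_Q^P(S^Q)\subseteq R_+S^P_+,$$
since $\Tr_Q^P(1)=0$. Thus $(I_P)_k\subseteq R_+S^P_+$. By Proposition \ref{periodic}\,(ii), the space $(S^P/I_P)_k$ is spanned by products $\nu_P(f)b$ of homogeneous elements with $\deg b\leq(|P|-1)d(P)$. Lemma \ref{theta}\,(i) gives
$$|P|\deg f+\deg b=k>\theta(1)\geq|P|\theta(P)+(|P|-1)d(P).$$
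Hence $\deg f>\theta(P)$, and so $f\in\fa_P$. By \eqref{root}, $\nu_P(f)$ lies in $R_+(S^P/I_P)$. This proves \eqref{modgen}.

Now let $P$ be a Sylow $p$-subgroup and suppose also that $k>|G|$. If $\deg b>0$ then $\nu_P(f)b$ lies in $R_+(S^P/I_P)_+$. If $\deg b=0$ then $\deg f=k/|P|>\theta(P)+1$, by \eqref{sylow}. So $f\in\fa_PS(V_P)_+$, and the same conclusion holds. Therefore $(S^P)_k\subseteq R_+S^P_+$. The map $\Tr_P^G:S^P\to S^G$ is surjective, so $(S^G)_k\subseteq R_+S^G_+$. Thus no generator of degree $k$ is needed. The second inequality comes from \eqref{sandwich}.
\end{pf}

\begin{theorem}\label{main}
Let $G$ be a finite group with Sylow $p$-subgroups of order $p^a$, let $V$ be a $KG$-module, and define $\sigma(V)$ by \eqref{sigma}. Then $\beta(V)$ and $\tau(V)$ are both at most
$$\sigma(V)+(a+1)|G|.$$
If $G$ is a $p$-group then $\tau(V)\leq\sigma(V)+a|G|$.
\end{theorem}

\begin{pf}
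Let $P$ be a $p$-subgroup that is not a Sylow subgroup, so that $p$ divides the order of $H=N_G(P)/P$. By Lemma \ref{theta}\,(ii) and Lemma \ref{products}\,(iii), the ideal $\fa_P$ contains a product of fewer than $|H|$ ideals $J_{Q/P}$ of $S(V_P)$, where $|Q:P|=p$. The quotient of $S(V_P)$ by $J_{Q/P}$ is $S(V_Q)$. So Lemma \ref{top}\,(ii) and Lemma \ref{theta}\,(i) show that, for one of these subgroups $Q$,
$$\theta(P)\leq|H|+p\,\theta(Q)+(p-1)d(Q).$$
Multiply this by $|P|$. Starting from $P_0=1$, we obtain a chain $P_0<P_1<\dots<P_a$ with $|P_j|=p^j$ and
$$p^{j-1}\theta(P_{j-1})\leq|G|+p^j\theta(P_j)+(p^j-p^{j-1})d(P_j)\qquad(1\leq j\leq a).$$
Adding these inequalities gives $\theta(1)\leq a|G|+\sigma(V)+p^a\theta(P_a)$. By \eqref{sylow}, the last term is less than $|G|$, and it is zero if $G$ is a $p$-group. The result follows from \eqref{sandwich} and Theorem \ref{compare}.
\end{pf}

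If $V$ has $m$ generators then $\dim V_P\leq m|G:P|$. This gives the second bound below, and the first comes from $\dim V_P\leq\dim V$.

\begin{corollary}\label{simple}
We have $\beta(V)\leq(p^a-1)\dim V+(a+1)|G|$. If $V$ is generated by $m$ elements then $\beta(V)\leq ma(1-1/p)|G|+(a+1)|G|$.
\end{corollary}

\section{Lower bounds for free modules}

Until Corollary \ref{projective}, $G$ is a group of order $q=p^a>1$ and $F$ is a free $KG$-module of rank $m\geq1$. We put $S=S(F)$ and form monomials in a basis of $F$ that is permuted freely by $G$.

Let $Z=\langle z\rangle$ be a central subgroup of order $p$, and regard $\bar F=F_Z$ as a free $K(G/Z)$-module of rank $m$. Let $S'$ be the span of the monomials fixed by $Z$. It is the polynomial algebra on the norms $N_Z(x)$, where $x$ runs through representatives of the $Z$-orbits on the basis. So $S'$ is isomorphic to $S(\bar F)$, as an algebra with $G/Z$-action, with degrees multiplied by $p$.

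\begin{lemma}\label{lower}
We have $\tau(F)\geq p\,\tau(\bar F)+(p-1)mq/p+p-2$.
\end{lemma}

\begin{pf}
Put $\Delta=z-1$ and $Y=F\Delta/F\Delta^2$, which is non-zero. The orbit representatives $x$ span a complement to $Y$ in $F/F\Delta^2$, and we identify this complement with $\bar F$ as a vector space. Consider the following quotient of $S$, on which $Z$ acts:
$$A=S(F/F\Delta^2)/(Y)^{p-1}=S(\bar F)\otimes\bigl(S(Y)/(Y)^{p-1}\bigr).$$
The element $z$ fixes $Y$ pointwise and acts trivially modulo $(Y)$. Hence $\Delta$ maps $(Y)^i$ into $(Y)^{i+1}$, and $\Tr_1^Z=\Delta^{p-1}$ is zero on $A$. Also, with $y=x\Delta$, we have in $A$
$$N_Z(x)=\prod_{i=0}^{p-1}(x+iy)=x^p-xy^{p-1}=x^p.$$

Now $S^Z=S'\oplus\Tr_1^Z(S)$ as a $KG$-module. So $S^G$ and $(S')^G$ have the same image in $A$. This image is spanned by the $p$th powers of the $G/Z$-orbit sums in $S(\bar F)$. Writing $\bar\fh$ for the Hilbert ideal of $S(\bar F)$, we conclude that $S/\fh$ maps onto
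$$\bigl(S(\bar F)/\bar\fh^{[p]}\bigr)\otimes\bigl(S(Y)/(Y)^{p-1}\bigr).$$
The second factor has top degree $p-2$, and Lemma \ref{top}\,(i) gives the top degree of the first.
\end{pf}

\begin{lemma}\label{indec}
Let $1\leq k\leq\tau(F)$. Suppose that $p\nmid k$, or that $G$ is cyclic and $k=\tau(F)$. Then $\beta(F)\geq k$.
\end{lemma}

\begin{pf}
Since $G$ is a $p$-group and $(S/\fh)_k\neq0$, there is a non-zero $G$-invariant linear map $\phi:S_k\to K$ that vanishes on $\fh_k$. Call a monomial, or its orbit sum, \emph{free} if the monomial has trivial stabilizer.

We claim that $\phi$ vanishes on every monomial of degree $k$ that is not free. Such a monomial has degree divisible by $p$, so there is nothing to prove if $p\nmid k$. If $G$ is cyclic, it lies in $S'$. In this case $k=\tau(F)>p\,\tau(\bar F)$ by Lemma \ref{lower}, and so $S'_k\subseteq(S')^G_+S'\subseteq\fh$. This proves the claim.

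Define $\lambda:(S^G)_k\to K$ by sending the orbit sum of a monomial $u$ to $\phi(u)$. By the claim, $\lambda(\Tr_1^G(f))=\phi(f)$ for all $f\in S_k$. In particular $\lambda\neq0$. Let $r_1$ and $r_2$ be orbit sums of positive degree whose product has degree $k$. If one of them is free, say $r_2=\Tr_1^G(u)$, then
$$\lambda(r_1r_2)=\lambda(\Tr_1^G(r_1u))=\phi(r_1u)=0.$$
If neither is free then $p\mid k$, so $G$ is cyclic and $r_1r_2\in S'$. Again $\lambda(r_1r_2)=0$. Thus $(S^G)_k$ is not contained in $(S^G_+)^2$.
\end{pf}

The numbers defined in \eqref{T} satisfy
\begin{equation}\label{Trec}
T(1,m)=0,\qquad T(q,m)=p\,T(q/p,m)+(p-1)mq/p+p-2.
\end{equation}

\begin{theorem}\label{pgroup}
Let $G$ be a group of order $q=p^a>1$ and $F$ a free $KG$-module of rank $m\geq1$. Then
$$T(q,m)\leq\tau(F)\leq ma(q-q/p)+aq\quad\text{and}\quad\tau(F)-1\leq\beta(F)\leq\max\{\tau(F),q\}.$$
\end{theorem}

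\begin{pf}
The lower bound for $\tau(F)$ follows by induction from Lemma \ref{lower} and \eqref{Trec}. One of $\tau(F)$ and $\tau(F)-1$ is positive and prime to $p$, so Lemma \ref{indec} gives the lower bound for $\beta(F)$. The upper bounds come from Theorems \ref{main} and \ref{compare}.
\end{pf}

We can now show that Theorem \ref{main} has the right linear term for every group.

\begin{corollary}\label{projective}
Let $G$ be any finite group, with Sylow $p$-subgroups of order $p^a$, and let $V$ be a projective $KG$-module. Then $\sigma(V)=a(1-1/p)\dim V$ and
$$0\leq\tau(V)-\sigma(V)\leq(a+1)|G|.$$
If $V$ has a non-zero free summand then also $|\beta(V)-\sigma(V)|\leq(a+1)|G|$.
\end{corollary}

\begin{pf}
The module $V$ is free over every $p$-subgroup, which gives the value of $\sigma(V)$. The upper bounds are in Theorem \ref{main}. Restriction to a Sylow $p$-subgroup enlarges the Hilbert ideal, so $\tau(V)\geq\sigma(V)$ by Theorem \ref{pgroup}.

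Let $V=U\oplus KG$, and grade $S(V)^G$ by the degree in $KG$. The component of degree $0$ is $S(U)^G$. The component of degree $1$ is $(S(U)\otimes KG)^G$, which is isomorphic to $S(U)$ as an $S(U)^G$-module, with total degrees raised by $1$. A set of algebra generators that are homogeneous for both gradings contains a generating set for this module. Hence $\beta(V)>\tau(U)\geq\sigma(U)\geq\sigma(V)-a|G|$.
\end{pf}

\section{The Noether number for a cyclic $p$-group}

For a cyclic group the ideals $J_P$ form a chain, and this makes the argument of Section 4 exact. One small case behaves differently from the rest, and we deal with it first. The invariant ring concerned is a classical example of Bertin.

\begin{lemma}\label{four}
If $p=2$ and $F$ is the regular module of the cyclic group of order $4$, then $\tau(F)=5$.
\end{lemma}

\begin{pf}
Let a generator $g$ permute $x_0,x_1,x_2,x_3$ cyclically. The orbit sums that are not free are polynomials in $x_0x_2+x_1x_3$ and $x_0x_1x_2x_3$. Let $A$ be the quotient of $S$ by the three invariants
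$$x_0+x_1+x_2+x_3,\qquad(x_0+x_2)(x_1+x_3),\qquad x_0x_2+x_1x_3.$$
With $u=x_0+x_2$ and $v=x_0+x_1$ we have $A=K[x_0,u,v]/(u^2,v^2+uv)$. In particular $uv^2=0$. The element $g^2$ fixes $u$ and $v$ and sends $x_0$ to $x_0+u$. So $1+g^2$ maps $A$ into $uK[x_0^2,v]$. This space is fixed pointwise by $g$, because $g$ fixes $u$, sends $v$ to $v+u$, and sends $x_0^2$ to $x_0^2+v^2$. Hence $\Tr_1^G=(1+g^2)(1+g)$ is zero on $A$.

It follows that $S/\fh=A/(x_0x_1x_2x_3)$. This is a complete intersection with relations of degrees $1,2,2,4$, and its top degree is $0+1+1+3=5$.
\end{pf}

\begin{theorem}\label{cyclic}
Let $C$ be a cyclic group of order $q=p^a>1$, and let $F$ be a free $KC$-module of rank $m\geq1$.

\noindent{\rm(i)} We have
$$\tau(F)=\begin{cases}T(q,1)+q/4&\text{if $p=2$, $m=1$ and $a\geq2$},\\ T(q,m)&\text{otherwise}.\end{cases}$$

\noindent{\rm(ii)} We have $\beta(F)=\tau(F)$, except that $\beta(F)=2$ when $q=2$ and $m=1$.

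\noindent{\rm(iii)} If $V$ is a direct sum of at most $m$ indecomposable $KC$-modules, then $\beta(V)\leq\beta(F)$ and $\tau(V)\leq\tau(F)$.
\end{theorem}

\begin{pf}
(i) Fix $m$, and let $\tau_i$ be the value of $\tau$ on the free module of rank $m$ for the cyclic group of order $p^i$. Thus $\tau_0=0$. Take $V=F$ in Section 4, and let $P_j$ be the subgroup of $C$ of order $p^j$. By Lemma \ref{theta}\,(iii) we have $\theta(P_j)=\tau_{a-j}$.

By Lemma \ref{products}\,(ii), $\fh$ contains $\prod_{g\neq1}J_{\langle g\rangle}$. Arrange the factors according to increasing order of $g$. Then each factor $J_{P_j}$ occupies one of the first $p^j-1$ positions. So Lemma \ref{top}\,(ii) and Lemma \ref{theta}\,(i) give
$$\tau_a\leq\max_{1\leq j\leq a}c_j,\qquad\text{where}\quad c_j=p^j-2+p^j\tau_{a-j}+(p^j-1)mp^{a-j}.$$
On the other hand, Lemma \ref{lower} says that $\tau_a\geq c_1$. We shall show that $c_1\geq c_j$ for all $j$, except when $p=2$, $m=1$ and $a=2$.

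Let $j\geq2$. Applying Lemma \ref{lower} repeatedly to $\tau_{a-1}$, we find that
$$c_1\geq p^j\tau_{a-j}+j(p-1)mp^{a-1}+(p-2)\frac{p^j-1}{p-1}.$$
Therefore
\begin{align*}
c_1-c_j&\geq\sum_{i=0}^{j-2}\bigl(mp^{a-j}(p-1)(p^{j-1}-p^i)-p^{i+1}\bigr)\\
&\geq\bigl(mp^{a-j}(p-1)^2-p\bigr)\sum_{i=0}^{j-2}p^i.
\end{align*}
This is non-negative unless $p=2$, $m=1$ and $j=a$. In that case $c_a=2^{a+1}-3$ and $c_1=2\tau_{a-1}+2^{a-1}$. If $a\geq4$ then $c_1\geq a2^{a-1}>c_a$. If $a=3$ then $c_1=14>13=c_3$, by Lemma \ref{four}.

Thus $\tau_a=c_1$ except when $p=2$, $m=1$ and $a=2$. In other words, the numbers $\tau_a$ satisfy the recursion \eqref{Trec} at every other step. At the exceptional step we have $\tau_2=5=T(4,1)+1$, and this excess doubles at each later step. This proves (i).

(ii) By Lemma \ref{indec} and Theorem \ref{compare}, we have $\tau(F)\leq\beta(F)\leq\max\{\tau(F),q\}$. By (i), $\tau(F)\geq q$ unless $q=2$ and $m=1$. In that case the invariant ring is $K[x_0+x_1,x_0x_1]$.

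(iii) Indecomposable $KC$-modules are cyclic, so $V$ is a quotient of $F$. By (ii) we have $\beta(F)=\max\{\tau(F),q\}$. Now apply Theorem \ref{compare} and \eqref{sandwich}.
\end{pf}

For example, the regular modules of the cyclic groups of orders $4$, $8$, $9$ and $27$ have Noether numbers $5$, $14$, $16$ and $67$.

\section{Free modules of large rank}

For a general $p$-group the ideals $J_Z$ with $|Z|=p$ are not nested. We show that their interaction does not affect the top degree once the rank is large. We need a theorem of Cohen \cite{Co} (see also \cite[Theorem 1.1]{HS}). It states that, if $\Omega$ is a finite set, then every ideal of $K[x_{\omega,i}:\omega\in\Omega,\ i\geq1]$ that is stable under permutations of the index $i$ is generated by finitely many orbits of polynomials.

\begin{theorem}\label{large}
Let $G$ be a group of order $q=p^a>1$. There is an integer $m_0$ such that the following statements hold for every free $KG$-module $F$ of rank $m\geq m_0$.

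\noindent{\rm(i)} We have $\tau(F)=T(q,m)$.

\noindent{\rm(ii)} Every $KG$-module $V$ with $m$ generators satisfies $\beta(V)\leq T(q,m)$.

\noindent{\rm(iii)} If $p$ is odd then $\beta(F)=T(q,m)$. If $p=2$ then $\beta(F)$ is $T(q,m)$ or $T(q,m)-1$.
\end{theorem}

\begin{pf}
Take $V=F$ in Section 4. We prove, by downward induction on the subgroup $P$, that
\begin{equation}\label{claim}
\theta(P)\leq T(|G:P|,m)\qquad\text{for all sufficiently large $m$}.
\end{equation}
For $P=G$ this follows from \eqref{sylow}. Let $P<G$, and write $k=|G:P|$, $H=N_G(P)/P$, $A=S(F_P)$ and $\fa=\fa_P$. Note that $H\neq1$. For a subgroup $L$ of $H$, let $J_L$ denote the corresponding ideal of $A$. By Lemma \ref{theta}\,(i) and the inductive hypothesis, if $L\neq1$ and $m$ is large then
\begin{equation}\label{indhyp}
\tp(A/(\fa+J_L))\leq|L|\,T(k/|L|,m)+(|L|-1)mk/|L|.
\end{equation}

Put
$$\fb=\bigcap_Z(\fa+J_Z^{p-1}),$$
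where $Z$ runs through the subgroups of $H$ of order $p$. The algebra $A/\fb$ embeds in the product of the algebras $A/(\fa+J_Z^{p-1})$. So Lemma \ref{top}\,(ii), \eqref{indhyp} and \eqref{Trec} give
$$\tp(A/\fb)\leq p-2+p\,T(k/p,m)+(p-1)mk/p=T(k,m).$$
It remains to prove the same bound for $X=\fb/\fa$.

We first show that $\fb$ is generated in degrees at most $e$, where $e$ is independent of $m$. Write $A^{(m)}$ and $\fb^{(m)}$ to show the dependence on $m$. A homomorphism between the free $KG$-modules of ranks $m$ and $m'$ induces a map $A^{(m)}\to A^{(m')}$. This map respects $\fa$ and each $J_Z$, so it takes $\fb^{(m)}$ into $\fb^{(m')}$. Hence $\bigcup_m\fb^{(m)}$ is an ideal of $\bigcup_mA^{(m)}$ that is stable under permutations of the free summands. By Cohen's theorem it is generated in degrees at most $e$, for some $e$. The projection onto $A^{(m)}$ maps this ideal onto $\fb^{(m)}$, and the assertion follows.

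For each $Z$ put $D_Z=\prod_{g\in H\setminus Z}J_{\langle g\rangle}$. By Lemma \ref{theta}\,(ii) and Lemma \ref{products}\,(ii), we have $D_ZJ_Z^{p-1}\subseteq\fa$. So every $D_Z$ annihilates $X$. If $|H|=p$ then $D_H=A$ and $X=0$. Suppose that $|H|>p$.

By Lemma \ref{products}\,(iii) and Lemma \ref{top}\,(ii), $X$ has a filtration in which each factor is generated in degrees at most $e+|H|$ and is annihilated by $\fa+J_Z$ for some $Z$. Apply Lemma \ref{top}\,(ii) again to this factor, now using the product $D_Z$. For $g\notin Z$, the ideal $J_Z+J_{\langle g\rangle}=J_{\langle Z,g\rangle}$ contains $J_L$ for some subgroup $L$ of order $p^2$. Hence, by \eqref{indhyp},
$$\tp X\leq e+2|H|+p^2T(k/p^2,m)+(p^2-1)mk/p^2.$$
Two applications of \eqref{Trec} give $T(k,m)\geq p^2T(k/p^2,m)+2(p-1)mk/p$. Therefore
$$T(k,m)-\tp X\geq mk(1-1/p)^2-e-2|H|,$$
which is non-negative for large $m$. This proves \eqref{claim}.

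The case $P=1$ of \eqref{claim}, together with Theorem \ref{pgroup}, gives (i). Part (ii) follows from Theorem \ref{compare}, since $T(q,m)\geq q$ for $m\geq2$. For $p=2$, part (iii) now follows from Theorem \ref{pgroup}. Let $p$ be odd. If $a=1$ we use Theorem \ref{cyclic}. If $a\geq2$ then $T(q,m)\equiv-2\pmod p$, and Lemma \ref{indec} gives $\beta(F)\geq T(q,m)$.
\end{pf}

The proof gives no explicit value for $m_0$. For odd $p$ we may take $m_0=1$ when $G$ is cyclic, by Theorem \ref{cyclic}. For every $G$ and every $m$, Theorem \ref{pgroup} shows that $\tau(F)$ exceeds $T(q,m)$ by at most $aq$. These facts suggest that the restriction on the rank is unnecessary.

\vspace{0.1in}
\noindent{\bf Conjecture.} Let $p$ be odd and let $G$ be a group of order $q=p^a>1$. Then the free $KG$-module of rank $m$ has Noether number $T(q,m)$ for every $m\geq1$.

\end{document}
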